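\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Golomb's series at algebraic points]{On the approximation of the values of Golomb's series at arbitrary algebraic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

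\begin{abstract}
Let $\cF(z)=\sum_{k\ge0}z^{2^k}(1+z^{2^k})^{-1}$ and $\cG(z)=\sum_{k\ge0}z^{2^k}(1-z^{2^k})^{-1}$. Coons proved that $\cF(1/b)$ and $\cG(1/b)$ have irrationality exponent $2$ for all integers $b\ge2$. We prove that $\cF(\alpha)$ and $\cG(\alpha)$ have irrationality exponent $2$ for every real algebraic $\alpha$ with $0<|\alpha|<1$. More generally, the values at all nonzero algebraic points of the open unit disc satisfy the conclusion of Roth's theorem over every number field.

If $\alpha$ is real and $|\alpha|\ge H(\alpha)^{-1/2}$, which for a reduced fraction $a/b$ means $a^2\ge b$, we show further that Mahler's exponent $w_n$ of both values equals $n$ for every $n\ge1$. The proofs combine a sharp zero estimate for polynomials in $\cG$ with the Subspace Theorem.
\end{abstract}

\maketitle

\section{Introduction}

The sum of the reciprocals of the Fermat numbers $2^{2^k}+1$ is the value at $z=1/2$ of the first of the two series
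$$\cF(z):=\sum_{k\ge0}\frac{z^{2^k}}{1+z^{2^k}},\qquad \cG(z):=\sum_{k\ge0}\frac{z^{2^k}}{1-z^{2^k}}$$
studied by Golomb \cite{Gol}; the second generates the ruler function. By Mahler's method \cite{Mah}, both take transcendental values at all algebraic $\alpha$ with $0<|\alpha|<1$.

For a real transcendental number $\xi$, Mahler's exponent $w_n(\xi)$ is the supremum of those $w$ for which $|P(\xi)|\le\|P\|^{-w}$ has infinitely many solutions $P\in\Z[y]$ of degree at most $n$. Here $\|P\|$ is the largest modulus of a coefficient. The irrationality exponent is $\mu(\xi)=w_1(\xi)+1$. One always has $w_n(\xi)\ge n$, with equality for almost all $\xi$ by Sprind\v zuk's theorem; see \cite{Bug1}.

Coons \cite{Coo} proved that $\mu(\cF(1/b))=\mu(\cG(1/b))=2$ for integers $b\ge2$, using Hankel determinants and a method of Bugeaud \cite{Bug2}. Bugeaud, Han, Wen and Yao \cite{BHWY} extended this to large classes of Mahler functions, and exact formulas for irrationality exponents were then studied by Badziahin \cite{Bad} and Rajchert \cite{Raj}. All these results concern the points $1/b$. At a point $a/b$ the diagonal Pad\'e approximants approximate only with exponent $2(1-\log|a|/\log b)$. So the method loses the value $2$ as soon as $|a|>1$, and gives nothing when $a^2\ge b$; compare the bounds for related functions in \cite{VW}. At general algebraic points there are transcendence measures, such as those of Amou \cite{Amo} and of Adamczewski and Faverjon \cite{AF}, but these do not determine the exponents.

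We remove the restriction on the point. Write $h$ for the absolute logarithmic Weil height and $H=\exp h$.

\begin{theorem}\label{main}
Let $\alpha$ be a real algebraic number with $0<|\alpha|<1$. Then
$$\mu(\cF(\alpha))=\mu(\cG(\alpha))=2.$$
If moreover $|\alpha|\ge H(\alpha)^{-1/2}$, then $w_n(\cF(\alpha))=w_n(\cG(\alpha))=n$ for every $n\ge1$.
\end{theorem}

For example, if $0<a<b$ are coprime integers, then
$$\sum_{k\ge0}\frac{a^{2^k}}{a^{2^k}+b^{2^k}}$$
has irrationality exponent $2$, and it has $w_n=n$ in every degree if $a^2\ge b$.

Theorem \ref{main} is a case of a statement over number fields, in which $\alpha$ need not be real. Let $\Bbbk\subset\mathbb{C}$ be a number field. Put $\tau=1/[\Bbbk:\Q]$ if $\Bbbk\subset\mathbb{R}$, and $\tau=2/[\Bbbk:\Q]$ otherwise. For nonzero $P\in\Bbbk[y]$, let $h(P)$ be the projective height of its coefficient vector. Define $w_n(\xi;\Bbbk)$ as the supremum of those $w$ for which
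\begin{equation}\label{defw}
\tau\log\frac{|P(\xi)|}{\|P\|}\le-(w+1)h(P)
\end{equation}
has solutions $P\in\Bbbk[y]$ of degree at most $n$ and arbitrarily large height. Thus $w_n(\xi;\Q)=w_n(\xi)$, and $w_1(\xi;\Bbbk)\le1$ is the conclusion of Roth's theorem over $\Bbbk$.

\begin{theorem}\label{general}
Let $\alpha,\gamma\in\mathbb{C}$ be algebraic, with $0<|\alpha|<1$, and let $\xi=\gamma+\cG(\alpha)$. Put
$$D=\min_{k\ge0}\,[\Bbbk(\alpha^{2^k}):\Bbbk],\qquad \varrho=\frac{\tau\log(1/|\alpha|)}{h(\alpha)}.$$
Then $w_n(\xi;\Bbbk)\le n$ in each of the following cases:
\begin{enumerate}
\item[(a)] $n=1$, or $n<D$;
\item[(b)] $\varrho\le1/2$ and $n$ is arbitrary;
\item[(c)] $n+1=2^jD$ for some $j\ge0$.
\end{enumerate}
In all cases $w_n(\xi;\Bbbk)\le2n-1$.
\end{theorem}

This covers $\cF$ as well, since $\cF(z)+\cG(z)=2z/(1-z)$. The results are ineffective. When $\varrho>1/2$ we do not determine $w_n$ in every degree. For instance we obtain $w_3(\cF(1/2))=3$, but only $2\le w_2(\cF(1/2))\le3$. Remark \ref{last} shows that at rational points the remaining question is equivalent to one about the power series $\cG$ alone.

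Our method is as follows. Given a polynomial $P$ that is too small at $\xi$, we use the functional equation to pass from $\alpha$ to $\alpha^{2^k}$, choosing $k$ so that $h(P)/2^k$ is large but bounded. We then apply the Subspace Theorem to the products of the coefficients of $P$ with monomials in the conjugates of $\alpha^{2^k}$ and of the $k$th partial sum of $\cG(\alpha)$. Adjoining monomials is the device used by Ru and Vojta \cite{RV} for moving targets. Its use for power series at $S$-units goes back to Corvaja and Zannier \cite{CZ}, and one step of our proof is related to Levin's bound for greatest common divisors at $S$-unit points \cite{Lev}. The closest argument we know is that of Li and Hong \cite{LH}, who treat series $\sum c_ja^{-v_j}$ with $v_{j+1}/v_j\to\infty$. There the earlier partial sums have negligible height. Here they do not, and we need a lower bound for the heights of the exceptional subspaces. It comes from the following zero estimate.

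\begin{theorem}\label{zero}
For every $j\ge0$ there is a constant $C_j$ such that every nonzero $Q\in\Q[z,y]$ with $\deg_yQ<2^j$ satisfies
$$\ord_{z=0}Q(z,\cG(z))\le2^j\deg_zQ+C_j.$$
\end{theorem}

We prove Theorem \ref{zero} in Section \ref{Szero}. Section \ref{Sorbit} treats algebraic relations among the partial sums, and Section \ref{Sheight} contains the lower bound for heights. Theorems \ref{main} and \ref{general} are proved in Section \ref{Sproof}.

\section{A zero estimate for the ruler function}\label{Szero}

Put $u(z)=z/(1-z)$ and $\cG_k(z)=\sum_{0\le i<k}u(z^{2^i})$. Then
\begin{equation}\label{feq}
\cG(z)=\cG_k(z)+\cG(z^{2^k}),\qquad \cG_k(1/z)=-k-\cG_k(z).
\end{equation}
Modulo $2$ the series $\cG$ is quadratic over $\FF_2(z)$. Equations of this kind underlie Han's treatment of Hankel determinants \cite{Han}, and the case $j=1$ of Theorem \ref{zero} also follows from \cite{Coo}. For larger $j$ we iterate the standard $2$-derivation attached to a lift of Frobenius, as in the theory of Witt vectors. This produces a tower of Artin--Schreier extensions.

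Let $\cO$ be the localisation of $\Z[z]$ at the prime $(2)$. Let $\phi$ be the endomorphism of $\Q(z)[y]$ with $\phi(z)=z^2$ and $\phi(y)=y-u$, and put $\delta(a)=(a^2-\phi(a))/2$. Then $\delta$ commutes with $\phi$, maps $\cO$ to itself, and satisfies
\begin{equation}\label{delta}
\begin{split}
\delta(a+b)&=\delta(a)+\delta(b)+ab,\\
\delta(ab)&=a^2\delta(b)+b^2\delta(a)-2\delta(a)\delta(b).
\end{split}
\end{equation}
The polynomial $y_i=\delta^i(y)$ has degree $2^i$ in $y$ and leading coefficient $2^{1-2^i}$. If $m=\sum m_i2^i$ in binary, put $e_m=\prod y_i^{m_i}$, a polynomial of degree $m$. Let $\Lambda_i=\cO[y_0,\dots,y_{i-1}]$ and $\Lambda=\bigcup_i\Lambda_i$, and let $\overline\Lambda_i$ be the image of $\Lambda_i$ in $\Lambda/2\Lambda$.

By \eqref{feq}, the substitution $y\mapsto\cG(z)$ carries $\phi$ to the map $z\mapsto z^2$ on power series. So it sends every $y_i$ into $\Z[[z]]$, and induces a homomorphism of $\FF_2(z)$-algebras
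\begin{equation}\label{ev}
\Lambda/2\Lambda\longrightarrow\FF_2((z)).
\end{equation}

\begin{lemma}\label{tower}
The ring $\overline\Lambda_i$ is a field of degree $2^i$ over $\FF_2(z)$, and the classes of the $e_m$ with $m<2^i$ form a basis.
\end{lemma}

\begin{proof}
By \eqref{delta} we have $\delta(\Lambda_i)\subset\Lambda_{i+1}$. Put $b_i=\phi(y_i)-y_i$. Then $b_0=-u$ and $b_{i+1}=\delta(b_i)+y_ib_i$, so $b_i\in\Lambda_i$. Since $y_i^2=2y_{i+1}+y_i+b_i$, the class $\bar y_i$ is a root of $X^2+X+\bar b_i$. By \eqref{ev} we have $\overline\Lambda_0=\FF_2(z)$. It therefore suffices to show, assuming the lemma for $i$, that this quadratic has no root in $\overline\Lambda_i$. For $i=0$ this holds because $u$ has a simple pole at $z=1$.

Let $i\ge1$. The translations $y\mapsto y\pm1$ commute with $\phi$, hence with $\delta$, and so preserve every $\Lambda_j$. Let $\vartheta$ be the translation by $1$ and $\Delta=\vartheta-1$. For reasons of degree, $\Delta^{2^i}$ kills the $e_m$ with $m<2^i$, and hence kills $\overline\Lambda_i$. On the other hand $\Delta^{2^i}y_i=(2^i)!\,2^{1-2^i}$ is an odd integer.

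Suppose that $a\in\overline\Lambda_i$ is a root. Then $\iota=\bar y_i+a$ is an idempotent with $\Delta^{2^i}\iota=1$. The only idempotents of $\overline\Lambda_{i+1}=\overline\Lambda_i\iota\oplus\overline\Lambda_i(1+\iota)$ other than $0$ and $1$ are $\iota$ and $1+\iota$. The automorphism $\vartheta$ permutes these two, so $\Delta\iota\in\{0,1\}$ and $\Delta^2\iota=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Choose a nonzero $d\in\Q[z]$ such that $dy^a\in\sum_{m<2^j}\Q[z]e_m$ for all $a<2^j$. After multiplying $Q$ by a rational number, we have $dQ=\sum_{m<2^j}a_me_m$ with $a_m\in\Z[z]$ not all divisible by $2$, and $\deg a_m\le\deg_zQ+O(1)$. By Lemma \ref{tower}, the class $x$ of $dQ$ is a nonzero element of the function field $\overline\Lambda_j$. Its divisor of poles has degree at most $2^j\deg_zQ+O(1)$. The map \eqref{ev} embeds $\overline\Lambda_j$ in $\FF_2((z))$ and so defines a place, at which $x$ vanishes to order at least $\ord Q(z,\cG(z))$. Since $x$ has as many zeros as poles, the theorem follows.
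\end{proof}

Call a real number $R$ \emph{admissible for $m$} if there is $C\ge0$ such that
\begin{equation}\label{adm}
\ord_{z=0}Q(z,\cG(z))\le R\deg_zQ+C
\end{equation}
for all nonzero $Q\in\Q[z,y]$ with $\deg_yQ<m$. Let $\Omega(m)$ be the infimum of such $R$. Linear algebra gives $\Omega(m)\ge m$, so Theorem \ref{zero} yields
\begin{equation}\label{Omega}
\Omega(2^j)=2^j,\qquad m\le\Omega(m)<2m.
\end{equation}
Expanding coefficients in a basis over $\Q$ shows that \eqref{adm} remains true over any field $E$ of characteristic zero. By translating $y$, it remains true with $c+\cG$ in place of $\cG$ for any $c\in E$.

\section{The partial sums at conjugate points}\label{Sorbit}

We now fix the data of Theorem \ref{general}. Let $K\subset\mathbb{C}$ be a finite Galois extension of $\Bbbk$ containing $\alpha$ and $\gamma$, with group $\Gamma$. Replacing $(\alpha,\gamma)$ by $(\alpha^{2^k},\gamma+\cG_k(\alpha))$ changes none of $\xi$, $D$ and $\varrho$. So we may assume that the multiplicative group generated by the conjugates of $\alpha$ over $\Bbbk$ has torsion of odd order. Squaring is then injective on this group, and $\alpha$ has exactly $D$ conjugates $\alpha_1,\dots,\alpha_D$.

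Let $\eta=(\eta_1,\dots,\eta_g)$ be a basis of this group modulo torsion, and write $\alpha_i=\zeta_i\eta^{\mathbf m_i}$, where $\zeta_i$ has odd order and $\mathbf m_i\in\Z^g$. The $\mathbf m_i$ generate $\Z^g$, and $\Gamma$ permutes them transitively through automorphisms of $\Z^g$. Hence each $\mathbf m_i$ is a primitive vector. From now until Remark \ref{last}, $z=(z_1,\dots,z_g)$ is a tuple of variables, and we put $\chi_i=\zeta_iz^{\mathbf m_i}$.

Number the conjugates so that $\alpha_1,\dots,\alpha_e$ represent them up to inversion, without repetition. Put
\begin{align*}
\cA&=K[z_1^{\pm1},\dots,z_g^{\pm1},\theta_0,\dots,\theta_e],\\
x_k&=\bigl(\eta_1^{2^k},\dots,\eta_g^{2^k},\,k,\cG_k(\alpha_1),\dots,\cG_k(\alpha_e)\bigr).
\end{align*}
By \eqref{feq} there are \emph{distinct} linear forms $\Theta_1,\dots,\Theta_D$ in $\theta=(\theta_0,\dots,\theta_e)$, each of the shape $\theta_j$ or $-\theta_0-\theta_j$, such that $\Theta_i(x_k)=\cG_k(\alpha_i)$.

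The proof of the next lemma uses Skolem's $p$-adic method, as in work on the dynamical Mordell--Lang problem \cite{BGT}, followed by the classical argument of Ostrowski and Kolchin.

\begin{lemma}\label{generic}
There is $\ell\ge1$ such that, as $k$ runs through the positive multiples of $\ell$, we have $\chi_i(x_k)=\alpha_i^{2^k}$ for all $i$, and each nonzero element of $\cA$ vanishes at only finitely many $x_k$.
\end{lemma}

\begin{proof}
Put $c=[K:\Q]+2$. Choose a prime $p\equiv5\pmod 8$, unramified in $K$, and a prime $\mathfrak p$ above it at which all $\eta_i$ and all $1-\alpha_i^{2^c}$ are units. If $f$ is the residue degree, the $2$-part of $p^f-1$ divides $2^c$. Hence $1-\alpha_i^{2^k}$ is a unit for every $k$. Choose $\ell\ge c$ so that $q=2^\ell$ is congruent to $1$ modulo $p^2$, modulo the odd part of $p^f-1$, and modulo the orders of the $\zeta_i$. This gives the first assertion.

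Write a unit $x\in K_{\mathfrak p}$ as $\zeta\exp(a)$ with $\zeta^{p^f-1}=1$ and $|a|\le1/p$. For $j\ge1$,
$$x^{q^j}=\zeta^q\exp\bigl(a\exp(j\log q)\bigr).$$
This is a power series in $j$ that converges for $|j|\le p$ and stays within $1/p$ of $\zeta^q$ there. Therefore $\cG_\ell(\alpha_i^{q^j})=\sum_\nu c_\nu j^\nu$ with $|c_\nu|\le p^{-\nu}$. The sum $\sum_{1\le j'<j}(j')^\nu$ is an integer-valued polynomial in $j$ of degree $\nu+1$, so its coefficients are bounded by $|(\nu+1)!|^{-1}\le p^{(\nu+1)/4}$. It follows that the coordinates of $x_{\ell j}$, and the inverses of the first $g$ of them, are power series in $j$ converging for $|j|\le1$. By Strassman's theorem, these sequences generate an integral domain $\mathcal R$ over $K$ whose nonzero elements have only finitely many zeros. We must show that $\cA\to\mathcal R$ is injective.

A nonzero Laurent polynomial in $z$ gives the values at $t=q^j$ of a nontrivial linear combination of the functions $\exp(t\log\eta^{\mathbf m})$. The $p$-adic logarithms $\log\eta^{\mathbf m}$ are distinct, so this combination is nonzero and has finitely many zeros in $\Z_p$. Thus $K(z)$ embeds in the fraction field of $\mathcal R$. The shift $j\mapsto j+1$ induces an endomorphism $\Phi$ of that field, with
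$$\Phi(z_i)=z_i^q,\qquad\Phi(\theta_i)=\theta_i+a_i,\qquad a_0=\ell,\quad a_i=\cG_\ell(\chi_i)\quad(1\le i\le e).$$
Comparing degrees shows that if $\Psi\in K(z)$ and $\Phi\Psi-\Psi\in K$, then $\Psi\in K$.

Suppose that the images of the $\theta_i$ are algebraically dependent over $K(z)$. Take a minimal dependent subset and its irreducible relation $Y$, of total degree $d$, normalised so that some coefficient in degree $d$ equals $1$. Applying $\Phi$ to the coefficients of $Y$ and translating the variables by the $a_i$ gives a relation with the same degree and normalisation, hence gives $Y$ again. So the homogeneous part $Y_d$ has coefficients in $K$, and $\sum_ia_i\,\partial_iY_d=Y_{d-1}-\Phi Y_{d-1}$, with $\Phi$ acting on coefficients. Taking the coefficient of a suitable monomial, we obtain
\begin{equation}\label{cob}
\sum_{i=0}^ec_ia_i=\Psi-\Phi\Psi,\qquad\Psi\in K(z),
\end{equation}
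with $c_i\in K$ not all zero. By the last sentence of the previous paragraph, $c_i\ne0$ for some $i\ge1$. Fix such an $i$.

For a root of unity $\beta$, let $Z_\beta$ be the hypersurface $\chi_i=\beta$ in $(\mathbb{C}^*)^g$. It is irreducible because $\mathbf m_i$ is primitive. A function $a_{i'}$ can have a pole along $Z_\beta$ only if $\chi_{i'}=\zeta\chi_i^{\pm1}$ and $(\zeta\beta^{\pm1})^{q/2}=1$. Here $\zeta$ has odd order, and $\zeta\neq1$ if $i'\ne i$. Also $\cG_\ell$ has a pole at $1$. So the left side of \eqref{cob} has a pole along $Z_1$, and has none along $Z_\beta$ if $q$ divides the order of $\beta$.

Now $\Phi\Psi$ has a pole along $Z_\beta$ exactly when $\Psi$ has one along $Z_{\beta^q}$. In particular $\Psi$ has a pole along $Z_1$. Among its poles $Z_\beta$, choose one for which the $2$-part of the order of $\beta$ is largest. Choose $\beta'$ with $(\beta')^q=\beta$ for which this $2$-part is $q$ times as large. Then $\Phi\Psi$ has a pole along $Z_{\beta'}$, while $\Psi$ and the left side of \eqref{cob} do not. This contradiction proves the lemma.
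\end{proof}

\section{A lower bound for twisted heights}\label{Sheight}

For a place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value of $\Q_v$, and put $d_v=[K_v:\Q_v]/[K:\Q]$. Fix a finite set $S$ of places, containing the archimedean ones, such that the $\eta_i$ are $S$-units. Put $E=K(\theta)$. For $f\in E[z^{\pm1}]$ and $v\in S$ define
$$\deg_vf=\max\{\log|\eta^{\mathbf a}|_v:\ z^{\mathbf a}\text{ occurs in }f\},\qquad\deg_v0=-\infty.$$
This is additive on products. For a vector $\omega$ we take the maximum over its coordinates, and for $\omega\neq0$ we put
$$\cH(\omega)=\sum_{v\in S}d_v\deg_v\omega.$$
By the product formula $\cH$ vanishes on monomials, so $\cH(\omega)\ge0$.

For $\sigma\in\Gamma$, let $v_\sigma$ be the place with $|\sigma x|_{v_\sigma}=|x|$ for all $x\in K$, write $\deg_\sigma=\deg_{v_\sigma}$, and define $i(\sigma)$ by $\sigma\alpha=\alpha_{i(\sigma)}$. Each index $i$ arises from $|\Gamma|/D$ elements $\sigma$, and each place $v$ of the form $v_\sigma$ satisfies
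\begin{equation}\label{weights}
d_v=\frac{\tau}{|\Gamma|}\,\#\{\sigma:v_\sigma=v\}.
\end{equation}
With $\kappa=\log(1/|\alpha|)>0$ we have $\deg_\sigma\chi_{i(\sigma)}=-\kappa$. Thus $\deg_\sigma$ is also defined for $E[z^{\pm1}]$-linear combinations of power series in $\chi_{i(\sigma)}$.

Let $V_m$ be the space of polynomials in $E[y]$ of degree less than $m$, with basis $1,y,\dots,y^{m-1}$. Put $r=n+1$, and define linear forms on $V_r$ by
$$L_\sigma(Q)=Q\bigl(\Theta_{i(\sigma)}+\sigma\gamma+\cG(\chi_{i(\sigma)})\bigr).$$
By an \emph{$s$-vector} of an $E$-space $V$ we mean a nonzero element of $\bigwedge^sV\otimes E[z^{\pm1}]$, and $\ctr$ denotes contraction with a linear form. For an $s$-vector $\omega$ of $V_r$ and $T\ge0$, put
\begin{align*}
t_\sigma(\omega)&=\tau\bigl(\deg_\sigma\omega-\deg_\sigma(L_\sigma\ctr\omega)\bigr)\in[0,\infty],\\
\cH_T(\omega)&=\cH(\omega)+\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\bigl(T-t_\sigma(\omega)\bigr)^+,
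\end{align*}
where $x^+=\max\{x,0\}$. We use the same notation for other spaces equipped with forms indexed by $\Gamma$. Since
$$\tau\deg_\sigma\omega+(T-t_\sigma(\omega))^+=\max\{\tau\deg_\sigma\omega,\ T+\tau\deg_\sigma(L_\sigma\ctr\omega)\},$$
equation \eqref{weights} gives the following monotonicity property.
\begin{enumerate}
\item[(M)] $\cH_T(\omega)$ is a nondecreasing function of the numbers $\deg_v\omega$ and $\deg_\sigma(L_\sigma\ctr\omega)$.
\end{enumerate}

\begin{lemma}\label{oneplace}
Let $R$ be admissible for $m$, with constant $C$. Let $\sigma\in\Gamma$, $\chi=\chi_{i(\sigma)}$ and $c\in E$, and define $t_\sigma$ on $V_m$ using the form $L(Q)=Q(c+\cG(\chi))$. Then every $s$-vector $\omega$ of $V_m$ with $s\ge1$ satisfies
$$t_\sigma(\omega)\le\frac{\varrho R}{s}\,\cH(\omega)+\tau\kappa C.$$
\end{lemma}

\begin{proof}
Choose a monomial $z^{\mathbf a}$ occurring in $\omega$ with $\deg_\sigma z^{\mathbf a}=\deg_\sigma\omega$. The terms of $\omega$ with exponents in $\mathbf a+\Z\mathbf m_{i(\sigma)}$ add up to $z^{\mathbf a}\tilde\omega(\chi)$, where $\tilde\omega$ is a polynomial with nonzero constant term, of degree $N$ say. Both $z^{\mathbf a}$ and $z^{\mathbf a}\chi^N$ occur in $\omega$, so
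$$\cH(\omega)\ge\sum_{v\in S}d_v\bigl(\deg_vz^{\mathbf a}+N(\deg_v\chi)^+\bigr)=Nh(\alpha).$$

Suppose that the power series $L\ctr\tilde\omega$ is divisible by $\chi^j$. Let $\mathcal E$ be the module of those $Q\in V_m\otimes E[\chi]$ with $L(Q)\equiv0\pmod{\chi^j}$. Take the basis of $V_m\otimes E[\chi]$ formed by $1$ and the $y^a-g_a(\chi)$ for $1\le a<m$, where $g_a$ is a polynomial congruent to $L(y^a)$ modulo $\chi^j$. In this basis $L$ is congruent to the first coordinate, and hence $\tilde\omega\in\bigwedge^s\mathcal E$.

Now choose a basis of $\mathcal E$ whose degrees in $\chi$ have the least possible sum. Its leading coefficient vectors are linearly independent, and so are those of its $s$-fold exterior products. By \eqref{adm}, each basis element has degree at least $(j-C)/R$. Therefore every nonzero element of $\bigwedge^s\mathcal E$ has degree at least $s(j-C)/R$. This gives $j\le RN/s+C$. Consequently $\deg_\sigma(L\ctr\omega)\ge\deg_\sigma\omega-\kappa(RN/s+C)$, and the lemma follows from $\varrho=\tau\kappa/h(\alpha)$.
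\end{proof}

\begin{proposition}\label{height}
Let $\lambda\ge r$, and suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $r\le D$;
\item[(ii)] $\lambda>\varrho\,\Omega(r)$;
\item[(iii)] $D$ divides $r$ and $\lambda>\varrho\,\Omega(r/D)$.
\end{enumerate}
Then there is $C_0\ge0$ such that
$$\cH_T(\omega)\ge s(T-C_0)/\lambda$$
for all $T\ge0$, all $1\le s\le r$, and all $s$-vectors $\omega$ of $V_r$ that have coordinates in $\cA$ and are decomposable over $E(z)$.
\end{proposition}

\begin{proof}
In case (ii), Lemma \ref{oneplace} with $R=\lambda/\varrho$ gives $t_\sigma(\omega)\le\lambda\cH(\omega)/s+C_0$ for every $\sigma$. Since $s\le\lambda$,
$$\cH_T(\omega)\ge\cH(\omega)+\frac s\lambda\Bigl(T-C_0-\frac\lambda s\cH(\omega)\Bigr)=\frac s\lambda(T-C_0).$$

In the other cases we let the $\Theta_i$ move far apart. Put $m=1$ in case (i) and $m=r/D$ in case (iii), and consider the injective map
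$$J:V_r\to V_m^D,\qquad Q\mapsto\bigl(Q(\Theta_i+y)\bmod y^m\bigr)_{1\le i\le D}.$$
By Hermite interpolation it extends to an isomorphism $V_{Dm}\to V_m^D$. Through this isomorphism the formula for $L_\sigma$ defines a form $L'_\sigma$ on $V_m^D$ with $L_\sigma=L'_\sigma\circ J$. The Taylor coefficient of order $a$ at $\Theta_i$ of the interpolant of $(Q_1,\dots,Q_D)$ is a linear combination of the coefficients of the $Q_{i'}$. By scaling, the multiplier of a coefficient of $y^b$ is a homogeneous rational function of $\theta$ of degree $b-a$. For $a\ge m$ this degree is negative. Thus $L'_\sigma$ is the sum of
$$\bar L_\sigma(Q_1,\dots,Q_D)=Q_{i(\sigma)}\bigl(\sigma\gamma+\cG(\chi_{i(\sigma)})\bigr)$$
and of terms that are homogeneous of negative degree in $\theta$. We equip $V_m^D$ with the forms $\bar L_\sigma$.

The coordinates of $J\omega$ lie in $\cA$. Let $\bar\omega$ be the homogeneous part of $J\omega$ of highest degree in $\theta$. It satisfies the Pl\"ucker relations, so it is decomposable. Every monomial in $z$ occurring in $\bar\omega$ occurs in $\omega$. Comparing parts of highest degree shows that every monomial in $z$ occurring in $\bar L_\sigma\ctr\bar\omega$ occurs in $L'_\sigma\ctr J\omega=J(L_\sigma\ctr\omega)$. By (M), $\cH_T(\omega)\ge\cH_T(\bar\omega)$.

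In case (i) the $\bar L_\sigma$ are coordinate forms on $E^D$. The vectors $J(y^a)=(\Theta_i^a)_i$ are homogeneous, so $\bar\omega$ is an $s$-vector of $J(V_r)$. Take any nonzero term $z^{\mathbf a}\omega_0$ of $\bar\omega$, and let $I$ be the set of coordinates whose contraction with $\omega_0$ is nonzero. Then $J^{-1}\omega_0$ lies in the $s$th exterior power of the space of polynomials in $V_r$ that vanish at $\Theta_i$ for all $i\notin I$. Hence $s\le r-(D-|I|)$, and $|I|\ge D-r+s\ge sD/r$. By (M),
$$\cH_T(\bar\omega)\ge\cH_T(z^{\mathbf a}\omega_0)=T|I|/D\ge sT/\lambda.$$

In case (iii), decompose $\bigwedge^sV_m^D$ according to the degrees $(s_1,\dots,s_D)$ in the $D$ summands. A basis in block echelon form of the subspace defined by $\bar\omega$ shows that some nonzero component of $\bar\omega$ has the form $\omega^*=\omega_1\wedge\dots\wedge\omega_D$, with $\omega_i$ of degree $s_i$ in the $i$th summand. By Gauss's lemma we may take every $\omega_i$ to have coordinates in $E[z^{\pm1}]$. Since $\bar L_\sigma\ctr\omega^*$ is a component of $\bar L_\sigma\ctr\bar\omega$, property (M) gives $\cH_T(\bar\omega)\ge\cH_T(\omega^*)$. Moreover $\cH(\omega^*)=\sum_i\cH(\omega_i)$, and $t_\sigma(\omega^*)=t_\sigma(\omega_{i(\sigma)})$ if $s_{i(\sigma)}\ge1$. Lemma \ref{oneplace} now yields
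$$\cH_T(\omega^*)\ge\sum_{i:\,s_i\ge1}\Bigl(\cH(\omega_i)+\frac1D\Bigl(T-C_0-\frac\lambda{s_i}\cH(\omega_i)\Bigr)^+\Bigr).$$
As $1/D=m/r\ge s_i/\lambda$, the $i$th term is at least $s_i(T-C_0)/\lambda$. Summing over $i$ completes the proof.
\end{proof}

\section{Approximation of the values of Golomb's series}\label{Sproof}

We use the Subspace Theorem in the following form \cite[Theorem 7.2.2]{BG}, where $\|\cdot\|_v$ is the maximum norm.

\begin{lemma}[Schmidt, Schlickewei]\label{ST}
Let $m\ge2$ and $\eps'>0$. For each $v\in S$ let $l_{v,1},\dots,l_{v,m}$ be independent linear forms on $K^m$. The nonzero $\mathbf x\in K^m$ with
$$\sum_{v\in S}d_v\sum_{i=1}^m\log\frac{|l_{v,i}(\mathbf x)|_v}{\|\mathbf x\|_v}<-(m+\eps')h(\mathbf x)$$
lie in finitely many proper subspaces.
\end{lemma}

Call a vector with coordinates in the factorial ring $\cA$ \emph{primitive} if its coordinates have no common prime factor.

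\begin{lemma}\label{project}
Let $\omega\in\bigwedge^s\cA^r$ be primitive, with $s<r$. There is a surjective linear map $\pi:K^r\to K^{s+1}$ such that $\pi\omega$ is primitive and $\deg_v\pi\omega=\deg_v\omega$ for all $v\in S$.
\end{lemma}

\begin{proof}
It suffices to lower $r$ by one when $r\ge s+2$. In a basis of $K^r$ containing a given vector $x$, the image of $\omega$ modulo $x$ has the same nonzero coordinates as $\omega\wedge x$, up to sign. For each prime of $\cA$, the $x\in K^r$ for which it divides $\omega\wedge x$ form a proper subspace. For each $v\in S$, so do the $x$ with $\deg_v(\omega\wedge x)<\deg_v\omega$. Choose $x'$ outside the subspaces of the second kind. Then choose $x''$ such that $\omega\wedge x'\wedge x''\ne0$ and no prime factor of $\omega\wedge x'$ divides $\omega\wedge x''$. Put $x=x'+ax''$ with $a\in K$. A prime dividing $\omega\wedge x$ is one of the finitely many that divide $\omega\wedge x'\wedge x''$. Each of these primes, and each $v\in S$, excludes at most one value of $a$. Any other value will do.
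\end{proof}

We also need some bookkeeping with filtrations, in the manner of Faltings and W\"ustholz \cite{FW}. A \emph{gauge} on a finite-dimensional $K$-space $W$ is a function $\psi:W\to\mathbb{R}\cup\{-\infty\}$, equal to $-\infty$ exactly at $0$, whose sublevel sets are subspaces. Let $\Sigma(\psi,W)$ be the minimum of $\sum\psi(w_i)$ over all bases $(w_i)$. It is attained by any basis adapted to the sublevel sets, and it is nondecreasing in $\psi$. If $X$ is a subspace and $W/X$ is given the quotient gauge (the minimum over a coset), then counting dimensions of sublevel sets gives
\begin{equation}\label{add}
\Sigma(\psi,W)=\Sigma(\psi,X)+\Sigma(\psi,W/X).
\end{equation}

\begin{proposition}\label{transfer}
Under the hypotheses of Proposition \ref{height}, $w_n(\xi;\Bbbk)+1\le\lambda$.
\end{proposition}

\begin{proof}
Suppose that \eqref{defw} holds with $w+1=\nu>\lambda$ for a sequence of polynomials $P$ with $h(P)\to\infty$.

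\emph{Step 1: parameters.} Fix $C_1$ with $\sum_{i=0}^eh(\theta_i(x_k))\le C_12^k$ for all $k$, and $\eps>0$ with $(1-\eps)\nu>(1+\eps)\lambda$. Choose integers $1=B_0<B_1<\dots<B_r$, with $B_{i+1}>rB_i$, growing so fast that both numbers
\begin{equation}\label{Bi}
\Bigl(1\pm\frac{rB_i}{B_{i+1}+1}\Bigr)^{e+1}
\end{equation}
lie in $(1-\eps,1+\eps)$ for each $i<r$. Then choose $M_0>0$ so that
\begin{equation}\label{M0}
(1-\eps)\frac{\nu M-C_0}{\lambda}>(1+\eps)(M+C_1B_r)\qquad\text{for all }M\ge M_0.
\end{equation}
To each $P$ of large height attach the multiple $k$ of $\ell$ with $M_0\le h(P)/2^k<2^\ell M_0$. Then $k\to\infty$. Passing to a subsequence, assume that $h(P)/2^k\to M\ge M_0$, and put $T=\nu M$.

\emph{Step 2: the exceptional subspace.} Regard $w=(f_0,\dots,f_n)\in\cA^r$ as a linear form on $V_r\otimes E(z)$. For a term $P=\sum p_iy^i$ of the sequence, put $w(P)=\sum f_i(x_k)p_i$. Since $\cA^r$ is countable, a diagonal argument lets us assume that each $w(P)$ is either eventually zero or eventually nonzero. Let $\cN$ be the module of forms of the first kind. By Lemma \ref{generic}, if $fw\in\cN$ with $f\ne0$, then $w\in\cN$. Since $P\ne0$, the rank of $\cN$ is less than $r$.

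By the $\theta$-degree we mean the largest degree in a single variable $\theta_j$. Let $U_i\subset V_r\otimes E(z)$ be the common kernel of the elements of $\cN$ of $\theta$-degree at most $B_i$. These spaces are nonzero and decreasing, so $U_i=U_{i+1}$ for some $i<r$. Call this space $U$, and put $s=\dim U$, $B'=rB_i$ and $B=B_{i+1}$. A primitive Pl\"ucker vector $\omega$ of $U$ has $\theta$-degree at most $B'$, since it is obtained from minors of forms defining $U_i$ by removing a common factor. A form of $\theta$-degree at most $B$ lies in $\cN$ if and only if it vanishes on $U$.

Let $\cB\subset\cA$ be the $K$-span of the box of monomials whose exponents lie in $[-N,N]$ for each $z_j$ and in $[0,B]$ for each $\theta_j$. Put $A=\dim\cB$. Below we meet finitely many other boxes, whose sides differ from these by at most $B'$ in the directions $\theta_j$, and by amounts independent of $N$ in the directions $z_j$. By \eqref{Bi} we may fix $N$ so large that each of them contains between $(1-\eps)A$ and $(1+\eps)A$ monomials.

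Put $W=\cB^r/(\cB^r\cap\cN)$, the space of restrictions to $U$ of the forms in $\cB^r$, and let $m=\dim W$. Some coordinate form is nonzero on $U$, so $m\ge A\ge2$. The space $U$ has a basis whose coordinates are zero or, up to sign, coordinates of $\omega$. Evaluation on this basis embeds $W$ in $s$ copies of the span of an enlarged box. Hence
\begin{equation}\label{dimW}
m\le(1+\eps)sA.
\end{equation}

\emph{Step 3: the gain from the height of $U$.} For $v\in S$, let $\varphi_v$ be the quotient on $W$ of the gauge $\deg_v$ on $\cB^r$. We claim that
\begin{equation}\label{gain1}
\sum_{v\in S}d_v\Sigma(\varphi_v,W)\le-(1-\eps)A\,\cH(\omega).
\end{equation}
Call a monomial times a coordinate form a \emph{monomial form}. Every such form $w$ has $\sum_vd_v\deg_vw=0$. If $s=r$, then $\cH(\omega)=0$, and a basis of monomial forms proves \eqref{gain1}.

If $s<r$, let $l_0,\dots,l_s$ be the components of the map $\pi$ of Lemma \ref{project}, and let $W'$ be the image in $W$ of $Y=\bigoplus_i\cB l_i$. The restrictions of the $l_i$ to $U$ satisfy a single relation $\sum c_il_i=0$, where the $c_i$ are the coordinates of $\pi\omega$ up to sign. As $\pi\omega$ is primitive, the kernel $Y'$ of $Y\to W'$ consists of the forms $f\sum c_il_i$ with $f\in\cA$ and all $fc_i\in\cB$. These $f$ make up the span of a smaller box. Using monomial bases for $Y$ and for that span, we find
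$$\sum_{v\in S}d_v\Sigma(\deg_v,Y)=0,\qquad\sum_{v\in S}d_v\Sigma(\deg_v,Y')=\cH(\omega)\dim Y',$$
with $\dim Y'\ge(1-\eps)A$. On $W'$ the gauge $\varphi_v$ is at most the quotient gauge of $Y/Y'$. So \eqref{add} gives \eqref{gain1} with $W'$ in place of $W$. Finally, complete the bases of $W'$ to bases of $W$ by one fixed set of monomial forms. Their total contribution is at most $0$, which proves \eqref{gain1}.

\emph{Step 4: the gain from the smallness of $P(\xi)$.} For every place $v$ put
$$X_v=\|P\|_v\prod_{i=0}^e\max\{1,|\theta_i(x_k)|_v\}^B,$$
so that, summing over all places,
\begin{equation}\label{Xv}
\sum_vd_v\log X_v\le(M+C_1B+o(1))2^k.
\end{equation}
For $v\in S$ and $w\in W$ define
$$\psi_v(w)=\limsup 2^{-k}\log\bigl(|w(P)|_v/X_v\bigr).$$
The triangle inequality gives $\psi_v\le\varphi_v$. If $w\ne0$, then $w(P)$ is eventually nonzero, and the product formula with \eqref{Xv} shows that $\psi_v(w)$ is finite. Thus $\psi_v$ is a gauge. We claim that for $\sigma\in\Gamma$ and $v=v_\sigma$,
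\begin{equation}\label{gain2}
\Sigma(\psi_v,W)\le\Sigma(\varphi_v,W)-(1-\eps)A\,\frac{(T-t_\sigma(\omega))^+}{\tau}.
\end{equation}

We may assume that $t_\sigma(\omega)<T$. Let $\cG^\circ$ be the Taylor polynomial of $\cG$ of degree $\lceil T/(\tau\kappa)\rceil$, and let $L^\circ_\sigma\in\cA^r$ be obtained from $L_\sigma$ by replacing $\cG$ with $\cG^\circ$. Its $\theta$-degree is at most $n\le B'$. Hence $fL_\sigma^\circ\in\cB^r$ for all $f$ in the span of a box of at least $(1-\eps)A$ monomials.

Since $\sigma$ fixes $P$, the number $L_\sigma^\circ(P)$ is the image under $\sigma$ of
$$P\bigl(\cG_k(\alpha)+\gamma+\cG^\circ(\alpha^{2^k})\bigr)=P(\xi)+O\bigl(\|P\|\exp(-2^kT/\tau)\bigr).$$
Also $\|P\|_v=\|P\|$. So \eqref{defw} gives
$$\psi_v(fL_\sigma^\circ)\le\deg_vf-T/\tau.$$
On the other hand, $\deg_v(L_\sigma-L_\sigma^\circ)\le-T/\tau$ and $t_\sigma(\omega)<T$, so $\deg_v(L_\sigma^\circ\ctr\omega)=\deg_v\omega-t_\sigma(\omega)/\tau$. Any form $w$ that agrees with $fL_\sigma^\circ$ on $U$ has $w\ctr\omega=fL_\sigma^\circ\ctr\omega$, and $\deg_v(w\ctr\omega)\le\deg_vw+\deg_v\omega$. Hence
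$$\varphi_v(fL_\sigma^\circ)\ge\deg_vf-t_\sigma(\omega)/\tau.$$
The forms $fL_\sigma^\circ$ therefore give a subspace of $W$ of dimension at least $(1-\eps)A$ on which $\psi_v\le\varphi_v-(T-t_\sigma(\omega))/\tau$. Now \eqref{gain2} follows from \eqref{add}.

Multiply \eqref{gain2} by $\tau/|\Gamma|$ and sum over $\sigma$. With \eqref{weights} and \eqref{gain1}, and $\psi_v\le\varphi_v$ at the other places of $S$, we obtain
\begin{equation}\label{upper}
\sum_{v\in S}d_v\Sigma(\psi_v,W)\le-(1-\eps)A\,\cH_T(\omega).
\end{equation}

\emph{Step 5: the Subspace Theorem.} Let $\mathbf x\in K^m$ be the vector of values at $P$ of a basis of $W$ made of monomial forms. Then $h(\mathbf x)=O(2^k)$, and $\|\mathbf x\|_v\le X_v$ for $v\notin S$. By the definition of $W$, each proper subspace of $K^m$ contains $\mathbf x$ for only finitely many terms of the sequence. For $v\in S$ choose a basis $(w_{v,i})$ of $W$ attaining $\Sigma(\psi_v,W)$. For any $\eps'>0$, Lemma \ref{ST} shows that eventually
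$$\sum_{v\in S}d_v\sum_{i=1}^m\log\frac{|w_{v,i}(P)|_v}{X_v}\ge-m\sum_{\text{all }v}d_v\log X_v-\eps'h(\mathbf x).$$
Divide by $2^k$, take upper limits, and let $\eps'\to0$. By \eqref{Xv} and \eqref{dimW},
$$\sum_{v\in S}d_v\Sigma(\psi_v,W)\ge-(1+\eps)sA(M+C_1B).$$
Together with \eqref{upper} and Proposition \ref{height}, this gives
$$(1-\eps)\frac{\nu M-C_0}{\lambda}\le(1+\eps)(M+C_1B),$$
which contradicts \eqref{M0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Proposition \ref{transfer} we have $w_n(\xi;\Bbbk)\le n$ if $n<D$, and
\begin{align}
w_n(\xi;\Bbbk)+1&\le\max\{r,\ \varrho\,\Omega(r)\}&&\text{for all }r=n+1,\label{b1}\\
w_n(\xi;\Bbbk)+1&\le\max\{r,\ \varrho\,\Omega(r/D)\}&&\text{if }D\mid r.\label{b2}
\end{align}
Case (b) follows from \eqref{b1} and \eqref{Omega}. The place of $\Bbbk(\alpha)$ given by its inclusion in $\mathbb{C}$ contributes at least $\tau\kappa/D$ to $h(1/\alpha)=h(\alpha)$, so $\varrho\le D$. Hence case (c) follows from \eqref{b2} and \eqref{Omega}. If $n=1$, then either $n<D$, or $D=1$ and (c) applies. This proves (a). Finally, if $n\ge D$, take the least $j$ with $2^jD\ge n+1$. Then $2^jD\le2n$, and since $w_n$ is nondecreasing in $n$, case (c) gives $w_n(\xi;\Bbbk)\le2n-1$.
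\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Summing the identity $x/(1+x)=u(x)-2u(x^2)$ over $x=\alpha^{2^k}$ gives $-\cF(\alpha)=-2u(\alpha)+\cG(\alpha)$. Apply Theorem \ref{general} with $\Bbbk=\Q$ and $\gamma=0$ or $\gamma=-2u(\alpha)$. The condition $\varrho\le1/2$ reads $|\alpha|\ge H(\alpha)^{-1/2}$. Both values are real and transcendental, so Dirichlet's theorem gives the reverse inequalities $w_n\ge n$.
\end{proof}

\begin{remark}\label{last}
For rational $\alpha$ the bound \eqref{b1} is exact:
$$w_n(\cG(\alpha))+1=\max\{n+1,\ \varrho\,\Omega(n+1)\}.$$
Indeed, let $1\le R<\Omega(n+1)$. There are polynomials $Q\in\Q[z,y]$ with $\deg_yQ\le n$ for which $\ord Q(z,\cG(z))-R\deg_zQ$ is arbitrarily large. Dividing by a power of $z$, we may assume that $Q(0,y)\ne0$. By Theorem \ref{zero}, $N=\deg_zQ$ is then arbitrarily large. The polynomials $P_k(y)=Q(\alpha^{2^k},y-\cG_k(\alpha))$ tend to a nonzero limit, and
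$$0<|P_k(\cG(\alpha))|\ll|\alpha|^{2^kRN},\qquad h(P_k)\le2^k(N+n)h(\alpha)+O(k).$$
So $w_n(\cG(\alpha))+1\ge\varrho RN/(N+n)$, which gives the formula. Thus $w_n(\cG(\alpha))=n$ holds at every rational point if and only if $\Omega(n+1)=n+1$. We have proved the latter only when $n+1$ is a power of $2$.
\end{remark}

\end{document}
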